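\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newcommand\RR{\mathbb R}
\newcommand\CC{\mathbb C}
\newcommand\fa{\mathfrak a}
\newcommand\fb{\mathfrak b}
\newcommand\fd{\mathfrak d}
\newcommand\fe{\mathfrak e}
\newcommand\ff{\mathfrak f}
\newcommand\fg{\mathfrak g}
\newcommand\fri{\mathfrak i}
\newcommand\fm{\mathfrak m}
\newcommand\fn{\mathfrak n}
\newcommand\fr{\mathfrak r}
\newcommand\fs{\mathfrak s}
\newcommand\ft{\mathfrak t}
\newcommand\fu{\mathfrak u}
\newcommand\fv{\mathfrak v}
\newcommand\fw{\mathfrak w}
\newcommand\fz{\mathfrak z}
\newcommand\fsl{\mathfrak{sl}}
\newcommand\fso{\mathfrak{so}}
\newcommand\cB{\mathcal B}
\newcommand\cC{\mathcal C}
\newcommand\cH{\mathcal H}
\newcommand\cT{\mathcal T}
\newcommand\eps{\varepsilon}
\newcommand\la{\langle}
\newcommand\ra{\rangle}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
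\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\GL}{GL}
\newcommand\proof{\noindent{\sl Proof. }}
\newcommand\qed{\hspace*{\fill}$\Box$\par\medskip}
\newtheorem{theo}{Theorem}[section]
\newtheorem{pr}[theo]{Proposition}
\newtheorem{de}[theo]{Definition}
\newtheorem{ex}[theo]{Example}
\newtheorem{re}[theo]{Remark}
\newtheorem{co}[theo]{Corollary}
\newtheorem{lm}[theo]{Lemma}

\begin{document}
\title{Extrinsic symmetric spaces of higher index}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent Kath described extrinsic symmetric spaces in pseudo-Euclidean spaces by quadratic cohomology and classified the Lorentzian ones. We allow the induced metric to have any index $p$. Apart from its semisimple factors, a full space of index $p$ is determined by finitely many multiplicities and by an orbit in one of finitely many finite-dimensional vector spaces. Its continuous invariants are carried by a core of dimension at most $2p+p^2(p+1)/2$. This bound is optimal for every $p$, and we classify the cores that attain it. For $p=2$ we obtain a complete list in all dimensions and codimensions, and we extend the classification to spaces that are not full.
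\end{abstract}

\section{Introduction}

Our subject is the pseudo-Riemannian counterpart of symmetric $R$-spaces. A connected non-degenerate submanifold $M$ of a pseudo-Euclidean space is extrinsic symmetric if, for each $x\in M$, the reflection in the affine normal space at $x$ preserves $M$. It is full if its affine hull is the whole space. The index of $M$ is the number of negative directions of the induced metric. We classify such submanifolds up to isometries of the ambient space.

Ferus \cite{F} settled the Euclidean case, and Naitoh \cite{N} classified the semisimple spaces of any signature. Building on work of Kim and Eschenburg \cite{KE}, Kath \cite{K1} translated the general problem into one about metric Lie algebras, called extrinsic symmetric triples. In \cite{K2} she parametrised the triples without simple ideals by quadratic cohomology sets. These sets are indexed by a class of Lie algebras that is itself unclassified. She evaluated them for index at most one and so classified the Lorentzian spaces. Further known results are a curvature criterion for semisimplicity \cite{K3} and classifications of parallel surfaces, see the survey \cite{C}. Kath and Olbrich \cite{KO1} classified ordinary symmetric spaces of index two, and some of these are realised as extrinsic symmetric spaces in \cite{KL}. We know of no classification of extrinsic symmetric spaces of arbitrary dimension for any index $p\ge2$. This leaves the following

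\medskip
\noindent{\bf Problem:} Classify the extrinsic symmetric spaces of a given index $p\ge 2$.
\medskip

The first part of the paper treats all $p$. We show that a full space without semisimple factors is built from a uniquely determined core and a module over a semisimple Lie algebra. The module is given by finitely many integers. The cores correspond to orbits in finitely many vector spaces of invariant bilinear forms (Theorem~\ref{Tall}). Hence the number of continuous parameters is bounded in terms of $p$ alone. For ordinary symmetric spaces this fails already in index one, because of the Cahen--Wallach spaces. We then prove that the core has dimension at most
$$n(p):=2p+\tfrac12\,p^2(p+1).$$
The bound is attained for every $p$, and the extremal cores correspond to the $\GL(p,\RR)$-orbits in an explicit open convex cone of $6$-linear forms (Theorem~\ref{Tbound}). As a consequence, $n(p)$ is the largest dimension of a full minimal extrinsic symmetric space of index $p$ that does not split off a line.

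The second part solves the problem explicitly for $p=2$. The indecomposable full spaces that are not semisimple are listed in Theorem~\ref{Ttwo}. Theorem~\ref{Tweak} removes the assumption of fullness.

For $p\ge3$ our answer is a description by orbits and not a list. Normal forms for all $p$ would include normal forms for all real quartic forms (Remark~\ref{Rmod}). For $p=2$, one family of full spaces is given as a space of $\GL(2,\RR)$-orbits. The non-full spaces are also described by orbit spaces, as they are in \cite{K2}.

Several of our tools are borrowed. Jordan triple systems were brought into the subject in \cite{F,N}. Double extensions are due to Medina and Revoy \cite{MR}; see \cite{BE} for their use with Levi subalgebras. The description of nilpotent metric Lie algebras by forms on free nilpotent ones is due to Benito, de-la-Concepci\'on and Laliena \cite{BCL}. The nilpotent algebras that we write down are quadratic extensions in the sense of \cite{KO1,KO2}, and our $6$-linear forms are akin to the tracial moment functionals of \cite{BK}.

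\section{Extrinsic symmetric triples}\label{S2}

By \cite{K1}, isometry classes of full extrinsic symmetric spaces correspond bijectively to isomorphism classes of full extrinsic symmetric triples. Products correspond to direct sums. Such a triple consists of a Lie algebra $\fg'$ with an invariant scalar product, an isometric involutive automorphism $\theta$ with eigenspaces $\fg'_\pm$, and an antisymmetric derivation $D$. One requires that $D\theta=-\theta D$, that $D^3=-D$, and that $D\fg'$ generates $\fg'$. The submanifold is the orbit of $0\in\fg'_-$ under the group generated by the vector fields $v\mapsto[X,v]-DX$, $X\in\fg'_+$. Its tangent space at $0$ is $D\fg'_+$, and its shape operators are the maps $u\mapsto[\zeta,Du]$ with $\zeta\in\fg_-'\cap\ker D$.

We will work with the real form $\fg=\fg'_+\oplus i\fg'_-$ of $\fg'_\CC$. On it $E=iD$ has eigenvalues in $\{0,\pm1\}$. This passage is reversible and leads to the following language.

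A \emph{graded space} is a finite-dimensional real vector space $V=V_{-1}\oplus V_0\oplus V_1$ with an involution $\theta$ such that $\theta V_j=V_{-j}$. Let $E$ be multiplication by $j$ on $V_j$. The group $\Gamma$ generated by $\theta$ and the maps $t^E$, $t\in\RR^*$, acts completely reducibly. Subspaces, maps, brackets, actions and bilinear forms on graded spaces are assumed to be $\Gamma$-invariant unless we say otherwise. The terms ``simple ideal'' and ``minimal ideal'' keep their usual meaning.

Put $|V|=\dim V_1$. If $V$ carries a symmetric form, we put $h(x,y)=\la x,\theta y\ra$ and denote by $\ind V$ the index of $h$ on $V_1$. If the form is non-degenerate and $I\subset V$ is isotropic, then
\begin{equation}\label{Eind}
\ind V=|I|+\ind (I^\perp/I).
\end{equation}

\begin{de}
A \emph{triple} is a graded Lie algebra $\fg$ with a non-degenerate invariant symmetric form, such that $\fg_1$ and $\fg_{-1}$ generate $\fg$.
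\end{de}

Thus triples classify full extrinsic symmetric spaces. The map $x\mapsto i(x-\theta x)$ identifies $(\fg_1,2h)$ with the tangent space. Hence $M$ has dimension $|\fg|$ and index $\ind\fg$. The shape operators become the maps $\ad X|_{\fg_1}$ with $X\in\fg_0$ and $\theta X=-X$. Every triple is canonically the sum of a semisimple triple and a triple without simple ideals \cite[Lemma 4.1]{K2}. The semisimple ones are listed in \cite{N}.

Call a multilinear form \emph{dihedral} if it is invariant under cyclic permutation and under reversal of its arguments. A \emph{metric Jordan triple system} is a pseudo-Euclidean space $(T,h)$ with a trilinear product such that $q(x,y,z,w):=h(\{xyz\},w)$ is dihedral and
\begin{equation}\label{EJ}
\{xy\{uvw\}\}+\{u\{yxv\}w\}=\{\{xyu\}vw\}+\{uv\{xyw\}\}.
\end{equation}
The operator $K(x,y):z\mapsto\{xyz\}$ then has the adjoint $K(y,x)$. The next lemma is the usual Tits--Kantor--Koecher construction, compare \cite{N}.

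\begin{lm}\label{LJ}
Putting $T=\fg_1$ and $\{xyz\}=[[x,\theta y],z]$ gives a one-to-one correspondence between triples and metric Jordan triple systems. It respects isomorphisms.
\end{lm}
\proof We have $q(x,y,z,w)=\la[x,\theta y],[z,\theta w]\ra$. This is dihedral because $[\fg_1,\fg_1]=0$ and $\theta$ is an isometry. Equation (\ref{EJ}) says that $\ad[x,\theta y]$ is a derivation. Since $\fg_0=[\fg_1,\fg_{-1}]$ and $\la X,[x,\theta y]\ra=h([X,x],y)$, the algebra $\fg_0$ acts faithfully on $T$. Therefore $\fg$ is recovered as $T\oplus\fg_0\oplus\theta T$, where $\fg_0$ is spanned by the operators $K(x,y)=[x,\theta y]$ and
$$\theta X=-X^*,\quad [X,x]=Xx,\quad [X,\theta y]=-\theta X^*y,\quad \la X,K(x,y)\ra=h(Xx,y).$$
For any metric Jordan triple system these formulas define a triple. \qed

We will often identify $\fg$ with $T$. Note that $[\fg,\fg]_1=\{TTT\}$, and that the centre of $\fg$ is $Z\oplus\theta Z$ with $Z=\{TTT\}^\perp$. Moreover, $\fg$ is nilpotent if and only if all sufficiently long products in $T$ vanish.

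\section{Nilpotent algebras and double extensions}\label{S3}

In what follows, $\fs$ is a semisimple graded Lie algebra generated by $\fs_{\pm1}$; we allow $\fs=0$. Let $\xi\in\fs_0$ be the element with $\ad\xi=E$. Then $\theta\xi=-\xi$. Let $\cC(\fs)$ be the space of invariant symmetric forms on $\fs$, including the degenerate ones.

All $\fs$-modules are graded spaces. They are completely reducible. Indeed, $E-\xi$ is diagonalisable and commutes with $\fs$, so we can use Weyl's theorem and then average over $\theta$. A module is \emph{admissible} if no non-zero submodule lies in degree $0$. Equivalently, it is generated by its elements of degree $\pm1$. It is \emph{orthogonal} if it carries a non-degenerate invariant symmetric form. We write $\fm=\fm^1\supset\fm^2\supset\dots$ for the lower central series of a Lie algebra $\fm$.

\begin{de}
An \emph{$\fs$-algebra} is a nilpotent graded metric Lie algebra $\fm$ with an action $\rho$ of $\fs$ by antisymmetric derivations, such that $U:=\fm/\fm^2$ is admissible. It is \emph{reduced} if its centre $\fz=(\fm^2)^\perp\cong U^*$ is isotropic.
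\end{de}

Abelian $\fs$-algebras are the same as admissible orthogonal modules, and $0$-algebras are the same as nilpotent triples. For reduced $\fm$, Equation (\ref{Eind}) gives $|U|\le\ind\fm$.

For $c\in\cC(\fs)$ the double extension \cite{MR} is the metric Lie algebra
$$\fd(\fs,c,\fm)=\fs^*\oplus\fm\oplus\fs.$$
Here $\fs$ is a subalgebra acting by $\ad^*$ and $\rho$. Furthermore, $[\fs^*,\fs^*\oplus\fm]=0$ and $[x,y]=[x,y]_\fm+\la\rho(\cdot)x,y\ra$ for $x,y\in\fm$. The scalar product is the sum of $c$, the dual pairing and the form on $\fm$.

We need the equivariant Levi--Malcev theorem of Mostow \cite{Mo} and Taft \cite{T}. It states that a completely reducible group of automorphisms of a real Lie algebra preserves some Levi subalgebra. Moreover, any two invariant Levi subalgebras are conjugate under $e^{\ad x}$ for some element $x$ of the nilradical that is fixed by the group.

\begin{pr}\label{Pd}
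The algebras $\fd(\fs,c,\fm)$ are triples without simple ideals, and every such triple has this form. Any isomorphism between two of them is induced by an isomorphism of the data $(\fs,c,\fm)$, followed by some $e^{\ad x}$ with $x$ a $\Gamma$-fixed element of the radical.
\end{pr}
\proof The subalgebra of $\fd(\fs,c,\fm)$ generated by the degrees $\pm1$ contains $\fs$ and $\fs^*$. Its image in $\fm$ maps onto $U$. As $\fm$ is nilpotent, this subalgebra is everything. A simple ideal would lie in $\fs$ and commute with $\fs^*$, which is impossible.

Now let $\fg$ be a triple without simple ideals, with radical $\fn$ and nilradical $\fn'$. Every derivation maps $\fn$ into $\fn'$. Thus $\fg/\fn'$ is reductive, and its centre $\fn/\fn'$ lies in degree $0$. But $\fg$ has no non-zero quotient in degree $0$. Hence $\fn$ is nilpotent.

The ideal $\fn^\perp\cong(\fg/\fn)^*$ commutes with $\fn$ and is a sum of minimal ideals. None of these is simple, so they are abelian, and $\fn^\perp\subset\fn$. Choose an invariant Levi subalgebra $\fs$. Then $\fn^\perp$ is isotropic and dually paired with $\fs$. Hence $\fm:=(\fs\oplus\fn^\perp)^\perp$ is an $\fs$-invariant complement of $\fn^\perp$ in $\fn$. Give it the bracket of $\fn/\fn^\perp$. Invariance of the form shows that $\fg=\fd(\fs,c,\fm)$, where $c$ is the restriction of the form to $\fs$. The module $\fm/\fm^2$ is admissible, since otherwise $\fg$ would have a non-zero quotient in degree $0$.

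Finally, an isomorphism can be corrected by some $e^{\ad x}$ so that it matches the Levi subalgebras. It then also matches the spaces $\fn^\perp$ and $\fm$. \qed

\section{Structure theory in a fixed index}

\subsection{Splitting into core and module}

\begin{lm}\label{Lsplit}
Every $\fs$-algebra is an orthogonal direct sum $\fm\oplus\fa$ with $\fm$ reduced and $\fa$ abelian. Any two such decompositions are related by an automorphism $\exp(f-f^*)$, where $f$ is a module map from $\fa$ to the centre of $\fm$, extended by zero on $\fm$.
\end{lm}
\proof Restrict the form to the centre of the given algebra. The possible summands $\fa$ are exactly the invariant complements in the centre of the kernel of this restriction. That kernel is then the centre of $\fm=\fa^\perp$. A second complement is the graph of a map $f$ as in the statement. The antisymmetric map $f-f^*$ has central image and kills $\fm^2$, so it is a derivation. Its exponential sends $a\in\fa$ to $a+f(a)$. \qed

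By Proposition~\ref{Pd} and Lemma~\ref{Lsplit}, triples without simple ideals correspond bijectively, up to isomorphism, to quadruples $(\fs,c,\fm,\fa)$. Here $\fm$ is a reduced $\fs$-algebra and $\fa$ is an admissible orthogonal module. An isomorphism of quadruples is an isomorphism $\sigma$ of the pairs $(\fs,c)$ together with $\sigma$-equivariant isometric isomorphisms of the algebras $\fm$ and of the modules $\fa$. Direct sums correspond to direct sums. For $\fg=\fd(\fs,c,\fm\oplus\fa)$ we have
\begin{equation}\label{Esum}
|\fg|=2|\fs|+|\fm|+|\fa|,\qquad \ind\fg=|\fs|+\ind\fm+\ind\fa.
\end{equation}

\begin{de}
The triple $\fd(\fs,c,\fm)$ is called the \emph{core} of $\fg$.
\end{de}

\subsection{The classification theorem}

\begin{lm}\label{Lfin}
There are only finitely many $\fs$ with $|\fs|\le p$. Each has finitely many irreducible modules, and its orthogonal modules are classified by finitely many integers.
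\end{lm}
\proof As in Lemma~\ref{LJ}, $\fs_0$ acts faithfully on $\fs_1$. So $\dim\fs\le p^2+2p$, and the list in \cite{N} is finite in each dimension.

Take an irreducible module and forget $\theta$. Let $W$ be a minimal graded submodule. The original module is a summand of the induced module $W\oplus W^\theta$, where $W^\theta$ is the twist of $W$ by $\theta$. The map $E-\xi$ is a scalar on $W$. Hence $W$ is irreducible under $\fs$, and the extreme eigenvalues of $\xi$ on $W$ differ by at most $2$. This difference is additive in the highest weight. It is positive on each fundamental weight, because $\xi$ has a non-zero component in each simple ideal of $\fs_\CC$. So there are finitely many $W$.

By Schur's lemma, orthogonal modules are given by multiplicities and by the signatures of forms on the multiplicity spaces. \qed

If $\fm^{\ell+1}=0$, then invariance of the form gives
\begin{equation}\label{Eorth}
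\la\fm^i,\fm^j\ra=0\quad\mbox{for } i+j\ge\ell+2.
\end{equation}

\begin{lm}\label{Lclass}
An $\fs$-algebra of index $r$ satisfies $\fm^{4r+2}=0$.
\end{lm}
\proof Let $\fm^\ell$ be the last non-zero term. It is a submodule of $\fz\cong U^*$, so $|\fm^\ell|\ge1$. Suppose that two consecutive quotients $\fm^k/\fm^{k+1}$ and $\fm^{k+1}/\fm^{k+2}$ lie in degree $0$, where $k<\ell$. Then both are trivial modules. The bracket from the first to the second vanishes for $U_{\pm1}$, and hence for all of $U$. This is impossible. It follows that $|\fm^{\ell-2j}|\ge j+1$ for $2j<\ell$. If $\ell\ge4r+2$, then $\fm^{\ell-2r}$ is isotropic by (\ref{Eorth}), which contradicts (\ref{Eind}). \qed

Let $U$ be an admissible module and let $r\ge|U|$. The free Lie algebra on $U$ inherits a $\mathbb Z$-grading, an involution and an action of $\fs$. Divide it by the smallest $\fs$-invariant ideal that contains all brackets of length $4r+2$ and all homogeneous elements of degree outside $\{0,\pm1\}$. The quotient $\ff$ is finite-dimensional, and $\ff/\ff^2=U$.

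The symmetric forms on $\ff$ that are invariant under $\ff$ and $\fs$ form a vector space. Let $\cB_r(U)$ be the subset of those forms $\phi$ that have index $r$ and satisfy $(\ff^2)^\perp\subset\ff^2$. Given an admissible orthogonal module $\fa$, let $G$ be the group of all pairs $(\sigma,\psi)$ with the following properties: $\sigma$ is an automorphism of $\fs$, $\psi$ is a $\sigma$-equivariant automorphism of $\ff$, and $\fa$ is isomorphic to its twist by $\sigma$.

\begin{theo}\label{Tall}
The assignment $(c,\phi)\mapsto\fd(\fs,c,(\ff/\ker\phi)\oplus\fa)$ induces a bijection from
$$\coprod_{(\fs,U,\fa)}\big(\cC(\fs)\times\cB_r(U)\big)/G,\qquad r=p-|\fs|-\ind\fa,$$
to the set of isomorphism classes of triples of index $p$ without simple ideals. The union runs over the isomorphism classes of $(\fs,U,\fa)$ with $|U|\le r$. Only finitely many $(\fs,U,r)$ occur, and $\fa$ is given by finitely many integers.
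\end{theo}
\proof Let $\phi\in\cB_r(U)$. Then $\ker\phi\subset\ff^2$, so $\ff/\ker\phi$ is an $\fs$-algebra with abelianisation $U$. Its centre is $(\ff^2)^\perp/\ker\phi$, so it is reduced.

Conversely, let $\fm$ be reduced of index $r$ and put $U=\fm/\fm^2$. By Lemma~\ref{Lclass}, an equivariant section $U\to\fm$ extends to an epimorphism $\pi:\ff\to\fm$ with kernel in $\ff^2$. For the pulled back form we have $(\ff^2)^\perp=\pi^{-1}(\fz)\subset\ff^2$.

Pairs in the same $G$-orbit give isomorphic quadruples. Suppose conversely that two of our quadruples are isomorphic. Then they have the same $(\fs,U,\fa)$. Let $\sigma$ and $\chi:\fm\to\fm'$ be the first two components of the isomorphism. By complete reducibility, $\chi\pi|_U$ lifts through $\pi':\ff\to\fm'$ to a $\sigma$-equivariant map $U\to\ff$. This map extends to an endomorphism $\psi$ of $\ff$ with $\pi'\psi=\chi\pi$. It is bijective modulo $\ff^2$, hence bijective. So $(\sigma,\psi)\in G$ relates the two pairs $(c,\phi)$. The last assertion follows from Lemma~\ref{Lfin}. \qed

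\subsection{Nilpotent triples with the maximal number of generators}\label{Smax}

We now make the case $\fs=0$, $|U|=\ind\fm=p$ explicit. Let $L=\RR^p$ and $F=S^2L\otimes L$. The space $F$ is spanned by trilinear symbols $[xyz]=[zyx]$, and $\dim F=p^2(p+1)/2$. Let $\cT(L)$ be the space of dihedral $6$-linear forms on $L$ whose alternation over the second, fourth and sixth arguments vanishes. For $p\le2$ the last condition is empty. Each $\tau\in\cT(L)$ defines a symmetric form on $F$ by
$$\beta_\tau([xyz],[uvw])=\tau(x,y,z,u,v,w)+\tau(x,y,z,w,v,u).$$

\begin{lm}\label{Lmagic}
The map $\tau\mapsto\beta_\tau$ is a bijection from $\cT(L)$ to the space of symmetric forms $\beta$ on $F$ that satisfy
\begin{equation}\label{Ebeta}
\beta([uvw],[yxz])+\beta([uzw],[yxv])=\beta([xyu],[vwz])+\beta([xyw],[vuz]).
\end{equation}
\end{lm}
\proof For $x_1,x_2,x_3,y_1,y_2,y_3\in L$ put $b_{ij}=\beta([x_ky_jx_l],[y_mx_iy_n])$, where $\{i,k,l\}=\{j,m,n\}=\{1,2,3\}$. With $(x,u,w)=(x_1,x_2,x_3)$ and $(y,v,z)=(y_1,y_2,y_3)$, Equation (\ref{Ebeta}) reads $b_{12}+b_{13}=b_{31}+b_{21}$. Permuting the arguments, we see that (\ref{Ebeta}) holds if and only if all row and column sums of each matrix $(b_{ij})$ agree.

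The matrices with this property form a five-dimensional space. It is spanned by the six permutation matrices, and the only relation is that their signed sum vanishes. So (\ref{Ebeta}) holds exactly when there are numbers $t_\pi$, $\pi\in S_3$, with
$$b_{ij}=\sum_{\pi(i)=j}t_\pi,\qquad\sum_\pi\operatorname{sgn}(\pi)\,t_\pi=0,$$
and these numbers are unique.

For $\beta=\beta_\tau$ the equations are solved by $t_\pi=\tau(x_1,y_{\pi(3)},x_2,y_{\pi(1)},x_3,y_{\pi(2)})$. Conversely, given $\beta$, define $\tau$ by this formula for $\pi={\rm id}$. By uniqueness the formula holds for all $\pi$. Also by uniqueness, $\tau$ is invariant under simultaneous permutations of the $x_i$ and $y_i$, and under the exchange $x_i\leftrightarrow y_i$. These generate the dihedral group. \qed

Let $\gamma$ be a dihedral $4$-linear form on $L$; we also view it as a pairing of $F$ with $L$. Write $\beta=\beta_\tau$ and $A=F/\ker\beta$. Equip
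$$T(\tau,\gamma):=L^*\oplus A\oplus L$$
with the form $h$ given by $\beta$ and the dual pairing. Define the product through the dihedral form $q$ that equals $\gamma$ on $L$, satisfies $q(x,y,z,a)=\beta([xyz],a)$ for $x,y,z\in L$ and $a\in A$, and vanishes if one argument lies in $L^*$ or two lie in $A$.

All products lie in $L^*\oplus A$. The $A$-component of a product is the symbol formed from the $L$-components of its factors. Pairing (\ref{EJ}) with a sixth vector therefore gives exactly (\ref{Ebeta}). So $T(\tau,\gamma)$ is a nilpotent triple.

We call $(\tau,\gamma)$ \emph{regular} if $\{TTT\}^\perp=L^*$. By the definition of $q$, this means that no $x\in L\setminus\{0\}$ satisfies
\begin{equation}\label{Ereg}
[xyz],\,[yxz]\in\ker\beta\ \mbox{ for all } y,z\in L,\qquad \gamma(\ker\beta,x)=0.
\end{equation}
For $f\in\Hom(L,A)$ let $\partial f$ be the sum of $\beta([xyz],f(w))$ over the cyclic permutations of $(x,y,z,w)$. We call a pair \emph{equivalent} to $(\tau,\gamma)$ if it lies in the $\GL(L)$-orbit of some $(\tau,\gamma+\partial f)$.

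\begin{pr}\label{Pmax}
The map $(\tau,\gamma)\mapsto T(\tau,\gamma)$ induces a bijection from the equivalence classes of regular pairs with $\beta_\tau\ge0$ to the isomorphism classes of reduced nilpotent triples with $|U|=\ind\fm=p$.
\end{pr}
\proof The triples $T(\tau,\gamma)$ have the stated properties. Conversely, let $T$ have them. Then $Z=\{TTT\}^\perp$ is isotropic of dimension $p$, and $Z^\perp/Z$ is Euclidean. Choose an isotropic complement $L$ of $Z^\perp$. Then $T=Z\oplus A\oplus L$ with $Z\cong L^*$ and $A=(Z\oplus L)^\perp$.

The operators $K(x,y)$ and $y\mapsto\{xyz\}$ generate a nilpotent associative algebra that is closed under adjoints. Hence they act by zero on $Z^\perp/Z$. So $q$ vanishes if two arguments lie in $A$, and also if one lies in $Z$. Since $\{TTT\}=Z^\perp$, the product induces a surjection $F\to Z^\perp/Z$. Let $\beta$ be the pulled back form and put $\gamma=q|_L$. By (\ref{EJ}) and Lemma~\ref{Lmagic} we have $\beta=\beta_\tau$ for a unique $\tau$, and $T=T(\tau,\gamma)$.

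The space $L\cong T/Z^\perp$ and the form $\beta$ do not depend on our choice. The other isotropic complements are graphs of maps $L\to A\oplus L^*$, whose $A$-component $f$ is arbitrary. Passing to such a graph replaces $\gamma$ by $\gamma+\partial f$. \qed

\subsection{The optimal dimension bound}

\begin{theo}\label{Tbound}
A core of index $p\ge1$ has dimension $|\fg|\le n(p)=2p+p^2(p+1)/2$. Equality holds exactly for the triples $T(\tau,0)$ with $\beta_\tau$ positive definite. Such $\tau$ exist for every $p$. The resulting triples are indecomposable, and two of them are isomorphic if and only if the forms $\tau$ lie in the same $\GL(p,\RR)$-orbit.
\end{theo}
\proof Let $\fg=\fd(\fs,c,\fm)$ with $\fm$ reduced, and put $\fn=\fs^*\oplus\fm$. Choose a maximal isotropic ideal $\fri$ containing the isotropic ideal $\fs^*\oplus\fz$. Then
\begin{equation}\label{Eperp}
\fri^\perp\subset\fs^*\oplus\fm^2\subset\fri+[\fn,\fn].
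\end{equation}
Put $\fb=\fri^\perp/\fri$. If $[\fn,\fb]\ne0$, then Engel's theorem shows that $[\fn,\fb]$ meets the space $[\fn,\fb]^\perp$ of $\fn$-invariants. The intersection is a non-zero isotropic $\fg$-submodule, which contradicts maximality. Hence $[\fn,\fri^\perp]\subset\fri$.

In $T=\fg_1$ consider $I=\fri_1$ and $N=\fn_1$. Write $N=I^\perp\oplus L'$ and put $L=\fs_1\oplus L'$. Then $k:=\dim L=\dim I\le p$. Since $\fn_0=[\fn_1,\fg_{-1}]+[\fg_1,\fn_{-1}]$, the space $[\fn,\fn]_1$ is spanned by products with at least two factors in $N$. If any factor of such a product lies in $I^\perp$, then the product lies in the ideal $[\fn,\fri^\perp]$, and hence in $I$. By (\ref{Eperp}), $I^\perp$ is therefore contained, modulo $I$, in the span of the products of three elements of $L$ of which at least two lie in $L'$. This gives
$$\dim T=2k+\dim (I^\perp/I)\le 2k+\tfrac12k^2(k+1)\le n(p),$$
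and the first inequality is strict if $\fs\neq0$.

Suppose that equality holds. Then $\fs=0$, $k=p$ and $\{LLL\}+I=I^\perp$. Hence $\{TTT\}\subset I^\perp$, so $I$ is central and $|U|=p$. By Proposition~\ref{Pmax}, $T=T(\tau,\gamma)$ with $\beta_\tau\ge0$, and $\beta_\tau$ is definite for dimensional reasons.

Conversely, let $\beta_\tau$ be definite. Then every pair $(\tau,\gamma)$ is regular. Moreover, $\gamma=\partial f$ for the map $f$ defined by $\beta_\tau([xyz],f(w))=\gamma(x,y,z,w)/4$. So the isomorphism statement follows from Proposition~\ref{Pmax}. A non-zero summand of $T(\tau,0)$ is reduced and thus has positive index. As $n(p_1)+n(p_2)<n(p_1+p_2)$ for $p_1,p_2\ge1$, the triple is indecomposable.

It remains to prove existence. Let $W$ have as orthonormal basis the words of length at most three in $p$ letters. Let $C_i$ prefix the letter $i$ to a word, and let it kill the words of length three. Put $X_i=C_i+C_i^*$. The symmetric operators on $W$ form a Euclidean metric Jordan triple system, with product $XYZ+ZYX$ and form $\tr XY$. Map $F$ into it by $[e_ie_je_k]\mapsto X_iX_jX_k+X_kX_jX_i$. The pulled back form satisfies (\ref{Ebeta}) because of (\ref{EJ}). The operator just written sends the empty word to $ijk+kji$ plus shorter words. So the map is injective and the form is definite. \qed

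\begin{co}
A full extrinsic symmetric space is minimal if and only if its triple is nilpotent. If such a space has index $p$ and does not split off a line, then its dimension is at most $n(p)$. This is sharp for every $p$.
\end{co}
\proof Minimality means that all shape operators are traceless. This holds if $\fg$ is nilpotent. Otherwise $\fg$ has a non-zero invariant Levi subalgebra, whose grading element $\xi$ gives a shape operator. Since $E-\ad\xi$ commutes with the Levi subalgebra, $\tr((E-\ad\xi)\ad\xi)=0$. Hence
$$2\tr(\ad\xi|_{\fg_1})=\tr(E\ad\xi)=\tr\big((\ad\xi)^2\big)>0.$$
For $\fs=0$ the summand $\fa$ corresponds to a product of lines. Now apply Theorem~\ref{Tbound}. \qed

\begin{re}\label{Rmod}{\rm
Alternation maps the dihedral $6$-linear forms onto $S^2(\Lambda^3L^*)$. Counting the orbits of the dihedral group on words of length six, we obtain
$$\dim\cT(L)=\frac{p^6+3p^4+4p^3+2p^2+2p}{12}-\frac12\binom p3\Big(\binom p3+1\Big).$$
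So the extremal spaces alone depend on at least $\dim\cT(L)-p^2$ parameters. This number is $9$ for $p=2$ and grows like $5p^6/72$.

At the other end, take $\tau=0$. Every quartic form $\gamma$ that involves all $p$ variables essentially gives a regular pair, and hence a space of signature $(p,p)$. Two such spaces are isometric if and only if the quartic forms are linearly equivalent.}
\end{re}

\section{Classification of extrinsic symmetric spaces of index two}

\subsection{Reduction by known results}

A triple of index two is a sum of indecomposable triples of index at most two. The semisimple summands are known from \cite{N}, and the other summands of index at most one are known from \cite[Section 5.3]{K2}. We therefore need the indecomposable quadruples with
$$|\fs|+\ind\fm+\ind\fa=2.$$
Let $\ft=\ft_1\oplus\ft_{-1}$ be the trivial module with $|\ft|=1$. With either sign of the form it is the triple of a line. The trivial isotypic component of $\fa$ is an orthogonal sum of such lines and splits off. So $\fa$ has no trivial summand in an indecomposable quadruple of index two.

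\subsection{Levi subalgebras and their modules}

We grade $\fsl(2)$ and $\fsl(3)$ so that the off-diagonal entries of the first row have degree $1$. Let $\eps,\eps'\in\{\pm1\}$, and put $\eta=\diag(1,\eps)$ or $\eta=\diag(1,\eps,\eps')$. Denote by $\fs(\eps)$ the algebra $\fsl(2,\RR)$ with $\theta X=-\eta X^\top\eta$.

\begin{pr}\label{Ps}
If $|\fs|=1$, then $\fs\cong\fs(\eps)$. If $|\fs|=2$, then $\fs$ is isomorphic to one of the following:
\begin{itemize}
\item[(a)] $\fs(\eps)\oplus\fs(\eps')$ with $\eps\ge\eps'$;
\item[(b)] $\fsl(2,\RR)\oplus\fsl(2,\RR)$ with $\theta(X,Y)=(-Y^\top,-X^\top)$;
\item[(c)] $\fsl(2,\CC)$ with $\theta X=-X^\top$;
\item[(d)] $\fsl(2,\CC)$ with $\theta X=-\eta\bar X^\top\eta$;
\item[(e)] $\fsl(3,\RR)$ with $\theta X=-\eta X^\top\eta$ and $\eps=\eps'$;
\item[(f)] $\fsl(3,\RR)$ with $\theta X=-\eta X^\top\eta$ and $\eps=1$, $\eps'=-1$.
\end{itemize}
These algebras are pairwise non-isomorphic.
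\end{pr}
\proof Since $\fs_0\subset\mathfrak{gl}(\fs_1)$, we have $\dim\fs\le8$. So $\fs_\CC$ is $\fsl(2,\CC)$, $\fsl(2,\CC)^2$ or $\fsl(3,\CC)$. A graded real form of $\fsl(2,\CC)$ is split. In the last case $\fs_0=\mathfrak{gl}(2,\RR)$, so $\fs$ is split as well. In all cases the grading is unique up to automorphisms.

If $\theta$ exchanges two ideals, we get (b). On a simple ideal that it preserves, $\theta$ differs from $X\mapsto-X^\top$ by an automorphism that preserves degrees. Thus $\theta X=-\eta^{-1}X^\top\eta$, or $\theta X=-\eta^{-1}\bar X^\top\eta$ in the complex case, where $\eta=\diag(1,B)$. The condition $\theta^2=1$ makes $B$ symmetric or hermitian, respectively. A change of basis replaces $B$ by a congruent matrix, and this gives the list. Entries with the same underlying algebra are distinguished by the linearity type of $\theta$, its action on the ideals, and the signature of $h$ on $\fs_1$ for the Killing form. \qed

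Every $c\in\cC(\fs)$ is a real multiple of the Killing form, with two exceptions. In (a) it is given by a pair $(c_1,c_2)\in\RR^2$. In (c) it is $\operatorname{Re}(c\tr XY)$ with $c\in\CC$.

Next we define some modules. Let $\fu^\pm$ be the adjoint module with involution $\pm\theta$. Let $V$ be the standard module, with its first basis vector in degree $1$ and the others in degree $0$. Write $[-1]$ for lowering degrees by one, and put
$$\fv=V\oplus V^*,\qquad\fv'=V[-1]\oplus V[-1]^*,\qquad\fv''=(S^2V)[-1]\oplus(S^2V)[-1]^*.$$
On these modules $\theta$ exchanges the two summands by means of the form induced by $\eta$. In (d) we use the real part of the hermitian form.

In (a) and (b) let $\fw$ be the space of real $2\times2$ matrices with $(X,Y)\cdot Z=XZ+ZY^\top$. In (c) and (d) let it be the space of hermitian matrices with $X\cdot Z=XZ+Z\bar X^\top$. The two diagonal entries have degrees $1$ and $-1$. Put $k=\left(\begin{smallmatrix}0&1\\-\eps&0\end{smallmatrix}\right)$, with $\eps=1$ in (b) and (c). Then $-\eta X^\top\eta=kXk^{-1}$. Define
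$$\vartheta Z=kZk^\top\ \mbox{ in (c) and in (a) with }\eps=\eps',\qquad \vartheta Z=kZ^\top k^\top\ \mbox{ in (b) and (d)}.$$
This is an involution compatible with $\theta$. Let $\fw^\pm$ be $\fw$ with the involution $\pm\vartheta$.

The Killing form, the dual pairing and the determinant make all these modules orthogonal.

\begin{pr}\label{Pmod}
The admissible orthogonal modules of index $0$ without trivial summand are the orthogonal sums of the following irreducible modules, each with the sign of its form chosen so that the index is $0$. They are classified by the multiplicities.
\begin{center}
\begin{tabular}{|c|l|l|}\hline
$\fs$&modules $\fe$&$|\fe|$\\ \hline\hline
$\fs(\eps)$&$\fu^+,\ \fu^-,\ \fv$&$1,1,1$\\ \hline
{\rm(a)}&those of either factor, and $\fw^+,\ \fw^-$ if $\eps=\eps'$&all $1$\\ \hline
{\rm(b), (c)}&$\fw^+,\ \fw^-$&$1,1$\\ \hline
{\rm(d)}&$\fw^+,\ \fw^-,\ \fu^+,\ \fv$&$1,1,2,2$\\ \hline
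{\rm(e)}&$\fv,\ \fv',\ \fu^+,\ \fu^-,\ \fv''$&$1,2,2,2,4$\\ \hline
{\rm(f)}&$\fv$&$1$\\ \hline
\end{tabular}
\end{center}
For $\fs(\eps)$ the table contains all non-trivial irreducible modules.
\end{pr}
\proof Let $\fa$ be admissible of index $0$. By (\ref{Eind}) it has no non-zero isotropic submodule. So all submodules are non-degenerate, and $\fa$ is an orthogonal sum of irreducible ones. Two forms of index $0$ on an irreducible module differ by an endomorphism that has a positive eigenvalue in degree $1$. This endomorphism is a positive scalar, so the two forms are isometric.

Let $W$ be as in the proof of Lemma~\ref{Lfin}, and non-trivial. Since $\xi$ has at most three eigenvalues on $W$, there are the following possibilities, up to duality and a shift of degrees: the standard or adjoint module of a simple ideal, the module $\fw$, and $S^2V$ for $\fsl(3,\RR)$.

Now let $W\subset\fa$. The form $h$ is positive definite on $\fa_1\oplus\fa_{-1}$. For $X\in\fs_0$, the $h$-adjoint of $X$ is $-\theta X$. Hence $X$ acts by zero on $\fa_{\pm1}$ if it is semisimple with real eigenvalues and $\theta X=X$, or with imaginary eigenvalues and $\theta X=-X$. Put $H=\diag(1,-1)$. We apply this to $X=(H,-H)$ in (b), to $X=iH$ in (c), and to the sum of matrix units $e_{23}+e_{32}$ in (f). Only $\fw$ survives in (b) and (c). Only $V$ and $V^*$ survive in (f).

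In (a) with $W=\fw$, the restriction of $h$ to $W$ is a multiple of $\diag(1,\eps)\otimes\diag(1,\eps')$, by Schur's lemma. Positivity in the degrees $\pm1$ forces $\eps=\eps'$.

It remains to decompose $W\oplus W^\theta$. If $W$ is adjoint or equals $\fw$, it is $\fu^+\oplus\fu^-$ or $\fw^+\oplus\fw^-$. In (d), multiplication by $i$ identifies $\fu^+$ with $\fu^-$. For the other $W$ we have $W^\theta\cong W^*\not\cong W$ as graded modules. So $W\oplus W^\theta$ is irreducible and equals $\fv$, $\fv'$ or $\fv''$. For $\fsl(2)$ we have $\fv'\cong\fv$. Finally, the formulas for $\theta$ show that $h$ is definite in degree $1$ for every entry of the table. For $\fs(\eps)$ no $W$ was excluded. \qed

\begin{lm}\label{Laut}
Automorphisms of $\fs$ fix $c$ and the isomorphism class of each module in the table, with the following exceptions. In {\rm(c)}, complex conjugation replaces $c$ by $\bar c$. In {\rm(a)} with $\eps=\eps'$, one can exchange $\fw^+$ and $\fw^-$ while fixing everything else, and one can exchange the two factors while fixing $\fw^\pm$.
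\end{lm}
\proof Outside (a) and (c), the modules in a row differ in the dimensions of their homogeneous parts or in the trace of $\theta$. In (b) and (d), for example, $\tr\vartheta=-2\eps$. Twisting does not change these numbers, and it preserves the Killing form.

An automorphism of $\fs(\eps)$ that acts by $\lambda$ in degree $1$ acts by $1/\lambda$ in degree $-1$. It commutes with $\theta$, so $\lambda=\pm1$. Thus $\Aut\fs(\eps)=\{1,(-1)^E\}$, and $(-1)^E$ acts compatibly on every module and every $\fs(\eps)$-algebra.

In the same way, the group in (c) is generated by $(-1)^E$ and complex conjugation. The latter is implemented on $\fw$ by $Z\mapsto\bar Z$, which commutes with $\vartheta$. In (a) the group is generated by the maps $(-1)^E$ of the two factors and, if $\eps=\eps'$, by their exchange. On $\fw$ these are implemented by $Z\mapsto HZ$, $Z\mapsto ZH$ and $Z\mapsto Z^\top$. The first two anticommute with $\vartheta$, and the third commutes with it. \qed

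\subsection{Reduced algebras with one generator}

We begin with $\fs=0$. For $n\ge2$ let $P_n^\eps$ be the space of odd polynomials in $t$ modulo $t^{2n+1}$. Put $\{f_1f_2f_3\}=f_1f_2f_3$, and let $h(f_1,f_2)$ be $\eps$ times the coefficient of $t^{2n}$ in $f_1f_2$. This is a reduced nilpotent triple of dimension $n$. Its index is $\lfloor n/2\rfloor$ for $\eps=1$ and $\lceil n/2\rceil$ for $\eps=-1$.

\begin{pr}\label{Pone}
Every reduced nilpotent triple with $|U|=1$ is isomorphic to exactly one $P_n^\eps$.
\end{pr}
\proof The system $T$ is generated by one element $t$. Jordan triple systems are power-associative, that is, odd powers satisfy $\{t^at^bt^c\}=t^{a+b+c}$, see \cite{Me}. So $T$ has a basis $t,t^3,\dots,t^{2n-1}$ with $t^{2n+1}=0$, and $n\ge2$ because $T$ is reduced.

Since $K(t,t)$ is symmetric, $h(t^a,t^b)=\phi_{a+b}$ depends only on $a+b$. We have $\phi_m=0$ for $m>2n$, and $\phi_{2n}\neq0$. Rescale $t$ so that $\phi_{2n}=\eps=\pm1$. Replacing $t$ by $t+\mu t^{2j+1}$ adds $2(n-j)\mu\eps$ to $\phi_{2(n-j)}$ and leaves the higher $\phi_m$ unchanged. Doing this for $j=1,\dots,n-1$ removes all $\phi_m$ with $m<2n$. Finally, $\eps$ is the sign of $h(u,u^{2n-1})$ for every generator $u$. \qed

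Now let $\fs=\fs(\eps)$ and $U\in\{\fu^+,\fu^-,\fv\}$. Let $R$ be an invariant symmetric form on $\Lambda^2U$, and let $\gamma$ be an invariant alternating $3$-form on $U$. Put $\fb=\Lambda^2U/\ker R$ and
$$\fm(U,R,\gamma):=U^*\oplus\fb\oplus U,$$
with the scalar product given by $R$ and the dual pairing. We define the bracket through the alternating form $\la[\cdot,\cdot],\cdot\ra$. This form equals $\gamma$ on $U$, takes the value $R(u\wedge v,b)$ on $(u,v,b)\in U\times U\times\fb$, and vanishes if one argument lies in $U^*$ or two lie in $\fb$. The Jacobi identity is equivalent to the first Bianchi identity for $R$. If it holds and $(R,\gamma)\ne(0,0)$, then $\fm^2$ contains $\fb$ and the irreducible module $U^*$. So we obtain a reduced $\fs$-algebra of index $1+\ind\fb$.

Fix a non-degenerate invariant form $\kappa$ of index $0$ on $\fs$. On $\fu^\pm$ put
$$R_0(u\wedge v,w\wedge z)=\kappa([u,v],[w,z]),\qquad\gamma_0(u,v,w)=\kappa([u,v],w).$$
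On $\fv$ let $g$ be the symmetric dual pairing. Let $J$ be $1$ on $V$ and $-1$ on $V^*$, and put $\omega=g(J\cdot,\cdot)$. Define
\begin{align*}
R_1(u\wedge v,w\wedge z)&=g(u,w)g(v,z)-g(u,z)g(v,w),\\
R_2(u\wedge v,w\wedge z)&=\omega(u,w)\omega(v,z)-\omega(u,z)\omega(v,w)+2\omega(u,v)\omega(w,z),
\end{align*}
and $R^\nu=\eps(R_1+\nu R_2)$. All these forms $R$ satisfy the Bianchi identity.

\begin{pr}\label{Prank}
Every reduced $\fs(\eps)$-algebra of index one with non-trivial action is isomorphic to exactly one of
$$\fm(\fu^+,0,\gamma_0),\qquad\fm(\fu^+,R_0,0),\qquad\fm(\fu^-,R_0,0),\qquad\fm(\fv,R^\nu,0),\ \ -1\le\nu\le1.$$
The values of $|\fm|$ are $2$, $3$, $3$ in the first three cases. In the last case $|\fm|=4$ for $|\nu|<1$ and $|\fm|=3$ for $\nu=\pm1$.
\end{pr}
\proof We have $|U|=1$, so $U$ is irreducible. It is non-trivial, since an invariant complement of $\fm^2$ generates $\fm$. Thus $U\in\{\fu^\pm,\fv\}$.

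Let $\fm^\ell$ be the last non-zero term of the lower central series. Then $\fm^\ell=\fz$ by irreducibility. Suppose that $\ell\ge4$. By (\ref{Eorth}), $\fm^{\ell-1}$ is isotropic. So the non-zero module $\fm^{\ell-1}/\fz$ lies in degree $0$ and is trivial. Again by (\ref{Eorth}), $x\mapsto\la x,[\cdot,\cdot]\ra$ embeds this module into the space of $\fs$-invariant $2$-forms of degree $0$ on $U$. There are no such forms on $\fu^\pm$. On $\fv$ they are the multiples of $\omega$.

So $U=\fv$, and $\fm^{\ell-1}/\fz$ is spanned by an element $x$ that corresponds to $\omega$. For $y\in\fm^{\ell-2}$ write $[y,u]\equiv\lambda(u)x$ modulo $\fz$, where $\lambda\in U^*$. Then $\la y,[u,[v,w]]\ra=\lambda(u)\omega(v,w)$, and the Jacobi identity gives $\lambda\wedge\omega=0$. Since $\omega$ is symplectic and $\dim U=4$, we get $\lambda=0$. Thus $\fm^{\ell-1}\subset\fz$, a contradiction. Hence $\ell\le3$ and $[\fm,\fm^2]\subset\fz$.

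Choose an invariant isotropic complement of $\fm^2=\fz^\perp$. It exhibits $\fm$ as $\fm(U,R,\gamma)$, where $R$ is the pullback of the form under the surjection $\Lambda^2U\to\fm^2/\fz$. The form $R$ does not depend on the complement. Changing the complement by a module map $f:U\to\fb$ adds to $\gamma$ the cyclic sum of $R(u\wedge v,f(w))$. The automorphisms of $U$ are the scalars $\lambda\neq0$, and they send $(R,\gamma)$ to $(\lambda^4R,\lambda^3\gamma)$.

Let $U=\fu^\pm$. Then $\Lambda^2U\cong\fu^+$, so $R=aR_0$ and $\gamma=b\gamma_0$. The condition $\ind\fb=0$ means $a\ge0$. For $\fu^-$, invariance under $\theta$ forces $b=0$. For $\fu^+$ and $a>0$, a change of complement removes $b$. Scaling leaves the first three algebras.

Let $U=\fv$. Then $\gamma=0$, because $-1\in{\rm SL}(2,\RR)$ acts by $-1$ on $\Lambda^3U$. Let $e_1,e_2$ be the standard basis of $V$, with dual basis $e^1,e^2$. The module $\Lambda^2U$ is the sum of $\ft$, an adjoint module, and the line spanned by $w_0=e_1\wedge e^1+e_2\wedge e^2$. So its invariant symmetric forms make up a three-dimensional space. As $\omega\otimes\omega$ violates the Bianchi identity, $R=\eps(aR_1+bR_2)$ for some $a,b$. The degree one part of $\Lambda^2U$ has the $h$-orthogonal basis $e_1\wedge e_2$, $e_1\wedge e^2$. Using $\theta e_1=e^1$ and $\theta e_2=\eps e^2$, we find that $h$ takes the values $a+b$ and $a-b$ on these vectors. So $\ind\fb=0$ means $a\ge|b|$. Since $R\ne0$, we can scale to $a=1$, and $\nu=b/a$ is an invariant. \qed

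\subsection{Classification of full triples}

For $L=\RR^2$ we call a pair $(\tau,\gamma)$ \emph{diagonal} if it is equivalent to a sum $\chi_1+\chi_2$. Here $\lambda_1,\lambda_2$ is a basis of $L^*$, and each $\chi_i$ is one of $(0,0)$, $(0,\lambda_i^4)$, $(0,-\lambda_i^4)$, $(\lambda_i^6,0)$. In the following theorem $\fa$ stands for an arbitrary, possibly empty, sum of modules from the appropriate row of the table in Proposition~\ref{Pmod}.

\begin{theo}\label{Ttwo}
The indecomposable full extrinsic symmetric spaces of index two that are not semisimple are exactly those associated with the following triples.
\begin{enumerate}
\item $P_3^-$, $P_4^+$, $P_4^-$ and $P_5^+$.
\item $T(\tau,\gamma)$, where $\tau$ and $\gamma$ are dihedral forms of degree $6$ and $4$ on $\RR^2$, the form $\beta_\tau$ is positive semi-definite, and $(\tau,\gamma)$ is not diagonal. The dimension is $4+\operatorname{rank}\beta_\tau\le10$.
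\item $\fd(\fs(\eps),c,\fm\oplus\fa)$, where $c\in\RR$ and $\fm$ is one of the algebras in Proposition~\ref{Prank}.
\item $\fd(\fs(\eps),c,\bar\fe\oplus\fa)$, where $c\in\RR$ and $\bar\fe$ is one of $\fu^+,\fu^-,\fv$ with its form negated.
\item $\fd(\fs(\eps)\oplus\fs(\eps),c,\fa)$, where $c\in\RR^2$ and the multiplicities $m_\pm$ of $\fw^\pm$ in $\fa$ satisfy $m_+\ge\max(1,m_-)$.
\item $\fd(\fs,c,\fa)$, where $\fs$ is of type {\rm(b)--(f)}. Here $c\in\RR$, except that in type {\rm(c)} we have $c\in\CC$ and $\operatorname{Im}c\ge0$.
\end{enumerate}
Different data give non-isometric spaces, with two exceptions. In item~2, equivalent pairs give the same space. In item~5, the two factors may be exchanged, together with $c_1,c_2$ and the multiplicities of their own modules.
\end{theo}
\proof The triple has no simple ideals, so it comes from a unique quadruple, and $\fa$ has no trivial summand. We distinguish cases by $|\fs|$, using (\ref{Esum}).

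\emph{The case $|\fs|=0$.} Then $\fa=0$, $\ind\fm=2$ and $|U|\in\{1,2\}$. If $|U|=1$, Proposition~\ref{Pone} gives item~1. These triples are indecomposable because they have one generator.

If $|U|=2$, we use Proposition~\ref{Pmax}. We must show that a pair with $\beta_\tau\ge0$ is diagonal if and only if it is not regular or its triple is decomposable. Suppose that $x\ne0$ satisfies (\ref{Ereg}), and let $\lambda\in L^*$ have kernel $\RR x$. Then $\beta_\tau$ factors through $L/\RR x$, so $\tau=a\lambda^6$ with $a\ge0$. If $a=0$, then $\gamma$ is a multiple of $\lambda^4$. If $a>0$, then $\gamma$ vanishes whenever two arguments equal $x$. In that case $\gamma$ is the cyclic sum of $\lambda\otimes\lambda\otimes\lambda\otimes\mu$ for some $\mu\in L^*$, and so $\gamma=\partial f$. Thus the non-regular pairs are the diagonal pairs in which some $\chi_i$ is zero.

A regular pair gives a decomposable triple if and only if that triple is a sum of two reduced triples of index one. By Proposition~\ref{Pmax} for $p=1$, the latter come from $(0,\pm\lambda^4)$ and $(\lambda^6,0)$. Their sums come from the remaining diagonal pairs. This gives item~2.

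\emph{The case $|\fs|=1$.} Suppose that $\ind\fm=1$. Then $\ind\fa=0$. The action on $\fm$ is non-trivial, since otherwise $\fm$ would split off. Propositions~\ref{Pmod} and~\ref{Prank} give item~3. Otherwise $\fm=0$ and $\ind\fa=1$. The modules $\fe=\fu^\pm,\fv$ have only scalar endomorphisms, because $|\fe|=1$. So each isotypic component of $\fa$ is the tensor product of $\fe$ with a pseudo-Euclidean space. The indices of these spaces add up to one, which gives item~4. Since $\Aut\fs(\eps)=\{1,(-1)^E\}$, there are no further identifications.

\emph{The case $|\fs|=2$.} Then $\fm=0$ and $\ind\fa=0$. In type (a) the quadruple splits according to the two factors if and only if neither $\fw^+$ nor $\fw^-$ occurs. Propositions~\ref{Ps} and~\ref{Pmod} and Lemma~\ref{Laut} give items~5 and~6, together with the stated identifications.

It remains to see that items~3--6 are indecomposable. A decomposition cannot split $\fs$: in item~5 we have just excluded this, and in the other items $\fs$ has no proper non-zero invariant ideal. So one summand has no Levi part. Then $U\oplus\fa$ contains a non-zero trivial module, which is not the case. \qed

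\subsection{Spaces that are not full}

Any extrinsic symmetric space is full in its affine hull, whose inner product may have a kernel $\fr$. By Witt's theorem, the space is determined by its position in the hull and the signature of the ambient space \cite{K1}. We recall the reduction in \cite[Sections 5.4.1 and 5.4.2]{K2}.

Call a linear map \emph{odd} if it preserves degrees and anticommutes with $\theta$. Let $\cH(\fg)$ be the space of odd antisymmetric derivations of $\fg$ modulo inner ones. It is the part of $H^2(\fg,\RR)$ that has degree $0$ and is anti-invariant under $\theta$. Full spaces in inner product spaces with kernel $\fr$ correspond to full central extensions of triples $\fg$ by $\fr$, and their index is $\ind\fg$. The extensions of $\fg$ are classified by $\Hom(\fr^*,\cH(\fg))$ modulo $\Aut(\fg)\times\GL(\fr)$.

An extension fails to be full exactly when some non-zero linear form on $\fr$ turns its cocycle into a coboundary. So the full extensions correspond to the injective maps $\fr^*\to\cH(\fg)$. It remains to compute $\cH(\fg)$.

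For an $\fs$-algebra $\fm$, let $\cH_\fs(\fm)$ be the space of odd antisymmetric derivations that commute with $\fs$, modulo those of the form $\ad x$ with $x\in\fm^\fs$.

\begin{pr}\label{PH}
Let $\fg$ be the sum of a semisimple triple and $\fd(\fs,c,\fm\oplus\fa)$, with $\fm$ reduced. Then
$$\cH(\fg)\cong\cH_\fs(\fm)\oplus\Hom_\fs^{\rm odd}(U,\fa)\oplus\fso_\fs^{\rm odd}(\fa).$$
The action of $\Aut(\fg)$ is generated by conjugation with the automorphisms of the quadruple and with the maps $\exp(f-f^*)$ of Lemma~\ref{Lsplit}.
\end{pr}
\proof By Whitehead's lemma we can subtract an odd inner derivation so that the given derivation $\delta$ vanishes on the Levi subalgebra. Then $\delta$ commutes with $\fs$. Its image lies in the radical and is orthogonal to $\fs$, so it lies in $\fm\oplus\fa$. By antisymmetry $\delta$ kills $(\fm\oplus\fa)^\perp$. Conversely, every odd antisymmetric derivation of $\fm\oplus\fa$ that commutes with $\fs$ extends by zero. The extension is inner if and only if it equals $\ad x$ with $x\in\fm^\fs$.

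An antisymmetric map of $\fm\oplus\fa$ is a derivation if and only if its block $\fm\to\fm$ is one and its block $\fm\to\fa$ kills $\fm^2$. This gives the formula. The automorphisms $e^{\ad x}$ and those of the semisimple summand act trivially on $\cH(\fg)$. The last assertion therefore follows from Proposition~\ref{Pd} and Lemma~\ref{Lsplit}. \qed

Now let $\ind\fg=2$; we allow $\fg$ to be decomposable. Write $\fa=\bigoplus\fe\otimes Y_\fe$, where $\fe$ runs through $\ft$ and the modules in the table. The multiplicity spaces $Y_\fe$ are pseudo-Euclidean, except that in type (d) the space $Y_\fv$ is hermitian and the tensor product is complex. An odd map is antisymmetric if and only if it is $h$-symmetric. So Schur's lemma gives the last two summands in Proposition~\ref{PH}:
\begin{itemize}
\item $\Hom_\fs^{\rm odd}(U,\fa)$ is $Y_\ft^{|U|}$, $Y_{\fu^\mp}$ or $Y_\fv$ if $U$ is trivial, $\fu^\pm$ or $\fv$, respectively.
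\item $\fso_\fs^{\rm odd}(\fa)$ has a summand $Y_{\fe^+}\otimes Y_{\fe^-}$ for each pair $\fe^\pm$ in the table, and a summand $S^2Y_\fe$ for each $\fe$ of type $\ft,\fv,\fv',\fv''$. In type (d) the contributions of $\fu^+$ and $\fv$ are instead $\Lambda^2Y_{\fu^+}$ and the space of hermitian forms on $Y_\fv$.
\end{itemize}
By (\ref{Esum}), $\fm$ is zero or one of the algebras in the next proposition.

\begin{pr}\label{PHm}
\begin{itemize}
\item[(i)] If $\fm=P_n^\eps$ with trivial action, then $\cH_\fs(\fm)=\RR E$.
\item[(ii)] If $\fm=\fm(\fu^+,0,\gamma_0)$ or $\fm=\fm(\fu^\pm,R_0,0)$, then $\cH_\fs(\fm)=0$.
\item[(iii)] If $\fm=\fm(\fv,R^\nu,0)$ with $\nu\ne1/5$, then $\cH_\fs(\fm)=\RR\,(E-\rho(\xi))$. For $\nu=1/5$ there is one further basis element, given by $\omega:U\to U^*$.
\item[(iv)] Let $\fm=T(\tau,\gamma)$ for a regular pair, and let $\fs=0$. Consider the space of all $(B_1,B_3,B_5)\in\Hom(L,L)\oplus\Hom(L,A)\oplus S^2L^*$ such that the endomorphism
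$$\hat B_1:[xyz]\longmapsto[B_1x,y,z]-[x,B_1y,z]+[x,y,B_1z]$$
of $F$ is $\beta$-symmetric and the alternating cyclic sum of
$$\gamma(x,y,z,B_1w)+\beta([xyz],B_3w)$$
vanishes. Then $\cH_\fs(\fm)$ is the quotient of this space by the span of the elements
$$\big(0,\,[xx\,\cdot\,],\,\gamma(x,x,\cdot,\cdot)\big)\quad\mbox{and}\quad\big(0,\,0,\,(z,w)\mapsto\beta(a,[xzw]+[xwz])\big),$$
where $x\in L$ and $a\in A$.
\end{itemize}
\end{pr}
\proof A derivation is determined by its values on generators.

(i) The odd inner derivations $K(t,f)$ send $t$ to $t^2f$. So every class is a multiple of $E$, and $E$ is not inner because it is not nilpotent.

(ii) There is no non-zero odd module map $\fu^\pm\to\fu^\pm$. This leaves only $U=\fu^-$ and $\delta|_U=\lambda\cdot{\rm id}:\fu^-\to\fb\cong\fu^+$. Since $\delta$ preserves the form $\la[\cdot,\cdot],\cdot\ra$, evaluation on $U$ gives $3\lambda\gamma_0=0$.

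(iii) The odd module maps $U\to\fm$ are spanned by $J:U\to U$ and $\omega:U\to U^*$. The first extends to the derivation $2(E-\rho(\xi))$. The second extends by zero to a derivation, because it has central image and kills $\fm^2$. The invariants of degree $0$ in $\fm$ are spanned by the class of $w_0$ in $\fb$. If this class is non-zero, it induces a non-zero multiple of the second derivation. We compute $R_1(w_0,w_0)=-2$ and $R_2(w_0,w_0)=10$. So the class vanishes exactly for $\nu=1/5$.

(iv) By Lemma~\ref{LJ}, odd antisymmetric derivations correspond to $h$-symmetric operators $B$ on $T$ for which the alternating cyclic sum of $q(x,y,z,Bw)$ vanishes. Such a $B$ preserves $L^*$ and $L^*\oplus A$. By symmetry it is determined by $B|_L=B_1+B_3+B_5$ and by a symmetric block $B_A$ on $A$.

If all four arguments lie in $L$, we obtain the second condition in (iv). If one lies in $A$ and three lie in $L$, the condition says that $B_A$ is induced by $\hat B_1$. Such a symmetric $B_A$ exists if and only if $\hat B_1$ is $\beta$-symmetric. In all other cases every term is zero. The odd inner derivations are spanned by $K(x,x)$ and $K(x,a)+K(a,x)$, which give the listed elements. \qed

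Together with the reduction recalled above, this proves:

\begin{theo}\label{Tweak}
Consider extrinsic symmetric spaces of index two that are full in an inner product space with a $d$-dimensional kernel. Their isometry classes are in bijection with
$$\coprod_{\fg}\ {\rm Gr}_d\Big(\cH_\fs(\fm)\oplus\Hom_\fs^{\rm odd}(U,\fa)\oplus\fso_\fs^{\rm odd}(\fa)\Big)\Big/\Aut(\fg),$$
where ${\rm Gr}_d$ denotes the Grassmannian of $d$-dimensional subspaces. Here $\fg$ runs through the isomorphism classes of index two of sums of triples from Theorem~\ref{Ttwo}, semisimple triples, and triples of index at most one. The first summand is given by Proposition~\ref{PHm}, the other two by the list preceding it, and the action by Proposition~\ref{PH}.
\end{theo}

\begin{ex}{\rm
We compare our results with the Lorentzian classification. For $p=1$, Equation (\ref{Esum}) leaves the following indecomposable triples without simple ideals: the timelike line, $P_2^+$, $P_2^-$, $P_3^+$, and $\fd(\fs(\pm1),c,\fa)$ with $c\in\RR$ and three multiplicities. These are the entries of Kath's list in \cite[Section 5.3]{K2}. The triple $P_3^+$ is the extremal one, in accordance with $n(1)=3$.

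In dimension three, Theorem~\ref{Ttwo} gives $P_3^-$ and item~4 with $\fa=0$. As they must be, these are the three-dimensional Lorentzian spaces with the sign of the metric reversed.

The first new signature is $(2,2)$. Here the theorem gives $P_4^\pm$, the triples $T(0,\gamma)$ of item~2, the triples $\fd(\fs(\eps),c,\fm(\fu^+,0,\gamma_0))$, item~4 with $|\fa|=1$, and item~6 with $\fa=0$.}
\end{ex}

\end{document}
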